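\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfac}{\mathfrak{A}_{\mathrm{c}}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\trace}{\mathcal{T}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cone}{\overline{V}_+}
\newcommand{\vx}{\vec{x}}
\newcommand{\om}{\omega}
\newcommand{\vac}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cb}{C_{\flat}}

\begin{document}

\title{Observables at Infinity and a Short Proof of Uniqueness and Purity of the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Dybalski's theorem that the phase space condition $\Cb$, a restriction on coincidence measurements, singles out one energetically accessible vacuum state and forces it to be pure. The space averages and counting estimates of the original argument are replaced by a single weak limit. The proof is self-contained and makes no use of compactness, locality, irreducibility or Lorentz covariance.
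\end{abstract}

\section{Introduction}

A state of finite energy should look like the vacuum in distant regions of space. Attempts to construct the vacuum from this idea go back to Borchers, Haag and Schroer \cite{BHS,Bor65}. The general postulates allow for a complicated asymptotic vacuum structure, as shown by Buchholz and Wanzenberg \cite{BW}, so further input is needed. Dybalski found such input in phase space conditions \cite{Dy08,Dy09,Thesis}. His Condition $\Cb$ says that a state of bounded energy cannot trigger arbitrarily many widely separated detectors at once. The main theorem of \cite{Dy09} (Theorem 3.3 there) deduces from it that only one vacuum is accessible with finite energy and that this vacuum is pure. In this note we give a simpler proof of that theorem.

We start with the framework. To each open, bounded region $\mco\subset\real^{s+1}$, $s\geq 1$, there is assigned a von Neumann algebra $\mfa(\mco)$ on a Hilbert space $\hil$, increasing with $\mco$. Elements of these algebras are called local, and their norm closure is the $C^*$-algebra $\mfa$. Translations act by a strongly continuous unitary representation $U(x)=e^{iP\cdot x}$, where the spectrum of $P=(H,\vec{P})$ lies in the closed forward lightcone $\cone$. We write $A(x)=U(x)AU(x)^*$ and require that $A(x)\in\mfa(\mco+x)$ whenever $A\in\mfa(\mco)$. The remaining postulates of \cite{Dy09}, namely locality, irreducibility and Lorentz covariance, will not be needed.

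Let $P_E$ be the spectral projection of $H$ for energies below $E$, let $\trace$ be the predual of $B(\hil)$, and put $\trace_E=P_E\trace P_E$. The unit ball of a Banach space is indicated by a subscript $1$. A state on $\mfa$ is \emph{energetically accessible} if it lies in the weak$^*$ closure of $\trace_{E,1}$ for some $E\geq 0$.

Condition $\Cb$ refers to a fixed state $\om_0$ on $\mfa$. In \cite{Dy09} this is a vacuum state, obtained as a limit point of spacetime averages; here it may be any state. Given a double cone $\mco$, the detectors are the elements of
\begin{equation}
\mfac(\mco)=\{\,A\in\mfa(\mco)\,|\,\om_0(A)=0\,\}.
\end{equation}
Let $\Gamma_{N,\delta}$ consist of those $(\vx_1,\ldots,\vx_N)\in\real^{Ns}$ for which $\mco+(0,\vx_i)$ is spacelike to $\mco+(t,\vx_j)$ whenever $i\neq j$ and $|t|<\delta$. The map $\Pi_{E,N,\delta}$ sends a point $(\varphi,\vx_1,\ldots,\vx_N)$ of $\trace_E\times\Gamma_{N,\delta}$ to the $N$-linear form
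\begin{equation}
(A_1,\ldots,A_N)\mapsto\varphi\big(A_1(\vx_1)\cdots A_N(\vx_N)\big)
\end{equation}
on $\mfac(\mco)$. Such forms are normed by the supremum of their modulus over $A_i\in\mfac(\mco)_1$. The $\eps$-content $\mathcal{N}(\eps)_{E,N,\delta}$ is the largest number of points of $\trace_{E,1}\times\Gamma_{N,\delta}$ whose images have mutual distances greater than $\eps$.

\medskip
\noindent{\bf Condition} $\Cb$ \cite{Dy09}. For every double cone $\mco$ and every $E\geq 0$:
\begin{enumerate}
\item[(a)] All the maps $\Pi_{E,N,\delta}$ are norm limits of maps of finite rank.
\item[(b)] If $N$ is sufficiently large, then $\lim_{\delta\to\infty}\mathcal{N}(\eps)_{E,N,\delta}=1$ for each $\eps>0$.
\end{enumerate}
We use only part (b), and the threshold for $N$ may depend on $\mco$ as well as on $E$.

The original proof, which is the only one known to us, forms two families of space averages, one of single detectors and one of pairs. It raises them to a high power and counts the terms with coinciding indices. This yields uniqueness and the cluster property of $\om_0$. The passage from clustering to purity needs two further results. One is that $\om_0$ is a vacuum state, which follows from part (a) by Theorem 2.2~(a) of \cite{Dy08} and rests on Buchholz's harmonic analysis of local operators \cite{Bu90}. The other is the classical theorem that a clustering vacuum state is pure.

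We keep Dybalski's idea of taking an even power, but apply it to a weak limit point $Z$ of translated detectors. The expectation value of $Z^N$ is an iterated limit, in which the $N$ detectors separate automatically, so it vanishes. This one observation gives uniqueness and clustering together. The two further results are then replaced by a short direct argument.

The tools themselves are old. Operators such as $Z$ are the observables at infinity of Lanford and Ruelle \cite{LR}; see also \cite{BHS,Bor65}. Obtaining a ground state from vectors near the bottom of the spectrum is a standard device. The argument by which positivity of energy makes the commutant translation invariant is due to Borchers and Araki \cite{Bor62,Ar64}.

The note is arranged as follows. Section 2 treats observables at infinity. Section 3 contains the proof of the theorem, and Section 4 some closing remarks.

\section{Condition $\Cb$ and Observables at Infinity}

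We first put the condition into the form in which it will be used. Fix a double cone $\mco$ and a state $\om$ in the weak$^*$ closure of $\trace_{E,1}$, and take an \emph{even} $N$ for which Condition $\Cb$(b) applies. Since $\varphi=0$ is mapped to zero, $\mathcal{N}(\eps)_{E,N,\delta}=1$ implies that all values of $\Pi_{E,N,\delta}$ on $\trace_{E,1}\times\Gamma_{N,\delta}$ have norm at most $\eps$. This bound passes to weak$^*$ limits of the functionals $\varphi$. Moreover, $\Gamma_{N,\delta}$ contains every configuration with sufficiently large mutual distances. Hence for each $\eps>0$ there is an $R$ such that
\begin{equation}\label{coincidence}
\big|\om\big(A_1(\vx_1)\cdots A_N(\vx_N)\big)\big|\leq\eps
\quad\text{if } A_i\in\mfac(\mco)_1 \text{ and } \min_{i\neq j}|\vx_i-\vx_j|\geq R.
\end{equation}

\begin{lemma}\label{infinity}
Assume Condition $\Cb${\rm(b)}. Let $\om$ be an energetically accessible state with GNS triple $(\pi,\mathcal{K},\vac)$. Then, for every $\Psi\in\mathcal{K}$ and every double cone $\mco$,
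\begin{equation}\label{limit}
\lim_{|\vx|\to\infty}\ \sup_{A\in\mfa(\mco)_1}
\big|(\Psi|\pi(A(\vx))\vac)-(\Psi|\vac)\,\om_0(A)\big|=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that (\ref{limit}) fails. Splitting $A-\om_0(A)I$ into its real and imaginary parts, we find self-adjoint $A_n\in\mfac(\mco)_1$ and points $\vx_n$ with $|\vx_n|\to\infty$ such that $|(\Psi|\pi(A_n(\vx_n))\vac)|$ stays bounded away from zero. Let $\lim_n$ denote the limit along a free ultrafilter on $\nat$. By compactness of the unit ball, $Z=\lim_n\pi(A_n(\vx_n))$ exists in the weak operator topology. It is self-adjoint and $(\Psi|Z\vac)\neq0$.

Multiplication is weakly continuous in each factor separately. So, with $N$ as in (\ref{coincidence}),
\begin{equation}\label{iterated}
\|Z^{N/2}\vac\|^2=(\vac|Z^N\vac)
=\lim_{n_1}\cdots\lim_{n_N}\ \om\big(A_{n_1}(\vx_{n_1})\cdots A_{n_N}(\vx_{n_N})\big).
\end{equation}
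Given $R$ and $n_1,\ldots,n_{k-1}$, only finitely many indices $n_k$ put $\vx_{n_k}$ within distance $R$ of one of the earlier points, and these indices do not affect the $k$-th limit. By (\ref{coincidence}), the right-hand side of (\ref{iterated}) is therefore zero. A self-adjoint operator has the same kernel as its powers, so $Z\vac=0$. This is a contradiction.
\end{proof}

Let us apply the lemma, with $\Psi=\vac$, to the state given by a unit vector $\Phi\in P_E\hil$. We obtain, for every double cone $\mco$,
\begin{equation}\label{vector}
\lim_{|\vx|\to\infty}\ \sup_{A\in\mfa(\mco)_1}\big|(\Phi|A(\vx)\Phi)-\om_0(A)\big|=0.
\end{equation}
Translations commute with $P_E$, so $\om_0$ is energetically accessible and the lemma applies to $\om_0$ itself. For $\om=\om_0$, relation (\ref{limit}) is the cluster property. A reader who grants, as in \cite{Dy09}, that $\om_0$ is a vacuum state and that clustering vacua are pure can thus read off the whole theorem from Lemma~\ref{infinity}. In the next section we do without these two facts.

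\section{Uniqueness and Purity of the Vacuum}

Let $(\pi_0,\hil_0,\vac_0)$ be the GNS triple of $\om_0$. We say that a bounded, continuous function $F$ on $\real$ has \emph{positive frequencies} if the tempered distribution $\int dt\,e^{-ipt}F(t)$ is supported in $[0,\infty)$. By dominated convergence, this property is preserved under uniformly bounded, locally uniform limits.

\begin{lemma}\label{positive}
Assume Condition $\Cb${\rm(b)}. For every $\Psi\in\hil_0$, local $A$ and $e\in\cone$, the function $F(t)=(\Psi|\pi_0(A(te))\vac_0)$ is continuous and has positive frequencies.
\end{lemma}

\begin{proof}
By density we may take $\Psi=\pi_0(B^*)\vac_0$ with $B$ local, so that $F(t)=\om_0(BA(te))$. The operator $P\cdot e$ is bounded below. Subtracting the infimum of its spectrum, we obtain an operator $K\geq0$ with $0\in\mathrm{sp}\,K$ and $A(te)=e^{itK}Ae^{-itK}$.

The spectral projection of $K$ for $[0,1/n]$ is non-zero and commutes with the projections $P_E$, which increase to $I$. Hence there are unit vectors $\Phi_n$, each of bounded energy, with $\|K\Phi_n\|\leq1/n$. These properties survive a space translation of $\Phi_n$. For $|t|\leq n$ the operators $BA(te)$ form a bounded subset of one local algebra. By (\ref{vector}), we can thus translate $\Phi_n$ so far that
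\begin{equation}
\big|(\Phi_n|BA(te)\Phi_n)-F(t)\big|\leq 1/n\quad\text{for } |t|\leq n.
\end{equation}
Since $\|e^{-itK}\Phi_n-\Phi_n\|\leq|t|/n$, the functions
\begin{equation}
F_n(t)=(B^*\Phi_n|e^{itK}A\Phi_n)
\end{equation}
converge to $F$ locally uniformly. They are continuous, are bounded by $\|A\|\,\|B\|$, and have positive frequencies because $K\geq0$. The claim follows.
\end{proof}

We can now prove Theorem 3.3 of \cite{Dy09}, under weaker hypotheses.

\begin{theorem}\label{main}
Assume Condition $\Cb${\rm(b)}. Then:
\begin{enumerate}
\item[(a)] Every energetically accessible state $\om$ which is invariant under space translations equals $\om_0$. Invariance under one translation $\vec{a}\neq0$ is enough.
\item[(b)] The state $\om_0$ is pure.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For local $A$, Lemma~\ref{infinity} with $\Psi=\vac$ gives
\begin{equation}
\om(A)=\lim_{n\to\infty}\om(A(n\vec{a}))=\om_0(A).
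\end{equation}
Local operators are norm dense in $\mfa$, so $\om=\om_0$.

(b) Let $T$ be a self-adjoint element of the commutant $\pi_0(\mfa)'$ and put $\rho(A)=(T\vac_0|\pi_0(A)\vac_0)$. For local, self-adjoint $A$ and $e\in\cone$, the function $t\mapsto\rho(A(te))$ is real, so the support of its Fourier transform is symmetric about zero. By Lemma~\ref{positive}, this support is contained in $\{0\}$. The function is thus a bounded polynomial, hence constant. As $\cone$ generates the group $\real^{s+1}$, the functional $\rho$ is invariant under all translations. Now Lemma~\ref{infinity}, applied to $\om_0$ and $\Psi=T\vac_0$, gives for local $A$
\begin{equation}
(T\vac_0|\pi_0(A)\vac_0)=\lim_{|\vx|\to\infty}\rho(A(\vx))=c\,(\vac_0|\pi_0(A)\vac_0),
\qquad c=(T\vac_0|\vac_0)\in\real.
\end{equation}
Since $\vac_0$ is cyclic, we get $T\vac_0=c\,\vac_0$ and then $T=cI$. Therefore $\pi_0$ is irreducible, i.e.\ $\om_0$ is pure.
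\end{proof}

Although we did not assume that $\om_0$ is a vacuum state, this too has been proved along the way.

\begin{corollary}
Assume Condition $\Cb${\rm(b)}. Then $\om_0$ is translation invariant, and in its GNS representation the translations are implemented by a strongly continuous unitary group with spectrum in $\cone$. It is the only energetically accessible state with these properties.
\end{corollary}

\begin{proof}
Invariance is the case $T=I$ of the preceding proof. Hence the formula $U_0(x)\pi_0(A)\vac_0=\pi_0(A(x))\vac_0$ defines a unitary representation implementing the translations. By Lemma~\ref{positive}, each group $t\mapsto U_0(te)$, $e\in\cone$, is continuous and has a non-negative generator. Since $\cone$ contains a basis of $\real^{s+1}$ and is its own dual cone, $U_0$ is strongly continuous with spectrum in $\cone$. Uniqueness follows from Theorem~\ref{main}~(a).
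\end{proof}

\section{Conclusions}

Uniqueness and purity of the accessible vacuum follow from two inputs: the decay (\ref{coincidence}) of coincidence rates for one even number of detectors, and the spectrum condition. The first determines all observables at infinity, and the second makes the commutant translation invariant. Lemma~\ref{infinity} also gives more than the theorem asks for. The space translates of every energetically accessible state, normal or not, converge to $\om_0$ in norm on each local algebra.

Two other results of \cite{Dy09} have been neither used nor reproved here. They are the equivalence of Condition $\Cb$(a) with the Fredenhagen--Hertel compactness condition, and the verification of Condition $\Cb$ for the massive free field.

\end{document}
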